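\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\tq}{\tilde q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\R}{\mathbb R}
\newcommand{\Cs}{\mathbb C^*}
\newcommand{\Int}{\int_{-\infty}^\infty}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{\bf A Balanced Bilateral Sum\\ and Its Beta Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ismail and Rahman's integral analogue of the very-well-poised balanced
${}_8\psi_8$ series contains an arbitrary periodic function, and its value is
a product plus an unsummed series. We show that the series disappears when the
periodic function is the integrand of the elliptic beta integral. This gives a
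beta integral on the real line with five free parameters and an additional
free base $r$. Stokman's hyperbolic beta integral is the case $r=0$.
Conversely, up to trivial factors, no other regular periodic multiplier of the
hyperbolic gamma function preserves the beta integral. We also obtain a
transformation with any number of parameters and variables, and an integral of
Selberg type.
\end{abstract}

\noindent{\bf Running title}: A Balanced Sum and Beta Integrals

\smallskip\noindent
{\it 2020 Mathematics Subject Classification}: Primary 33D05, Secondary 33D15,
33D67, 33E20.

\smallskip\noindent
{\it Key words and phrases}. $q$-beta integrals, Ramanujan type integrals,
${}_8\psi_8$ series, hyperbolic and elliptic gamma functions, Selberg integral.

\section{Introduction.}

Among the integrals over the real line that Ramanujan \cite{Ram} evaluated is
\begin{multline}
\Int\frac{dx}{\Gamma(a+x)\Gamma(b+x)\Gamma(c-x)\Gamma(d-x)}\\
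=\frac{\Gamma(a+b+c+d-3)}
{\Gamma(a+c-1)\Gamma(a+d-1)\Gamma(b+c-1)\Gamma(b+d-1)},
\end{multline}
where $\re(a+b+c+d)>3$. Integrals of this kind are tied to bilateral series.
If $p$ has period 1 and $Fp$ is integrable, then
\begin{equation}\label{fold}
\Int F(x)p(x)\,dx=\int_0^1p(x)\sum_{n=-\infty}^\infty F(x+n)\,dx,
\end{equation}
see Rahman and Suslov \cite{RS2}, and Gustafson \cite{Gus} for several
variables. Ismail and Rahman \cite{IR} applied \eqref{fold} to Bailey's
${}_6\psi_6$ sum. With $(u;q)_\infty=\prod_{k\ge0}(1-uq^k)$ and the contracted
notation of \cite{GR}, their result is
\begin{equation}\label{IR6}
\Int\frac{\prod_{j=1}^4(c_j\alpha q^x,c_jq^{-x}/\alpha;q)_\infty}
{(\alpha^2q^{1+2x},q^{1-2x}/\alpha^2;q)_\infty}\,p(x)\,dx
=\frac{(q;q)_\infty\prod_{j<k}(c_jc_k/q;q)_\infty}
{(c_1c_2c_3c_4/q^3;q)_\infty}\int_0^1p(x)\,dx,
\end{equation}
for $0<q<1$, $|c_1c_2c_3c_4|<q^3$ and $\alpha$ not real. Special choices of $p$
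give the $q$-beta integrals of Askey \cite{Ask} and of Ismail and Masson
\cite{IM}. Cohl and Volkmer \cite{CV} give a recent account of related
integrals.

The most general case in \cite{IR} with a product term has a fifth parameter.
The integrand of \eqref{IR6} is multiplied by
\begin{equation}\label{fifth}
\frac{(c_5\alpha q^x,c_5q^{-x}/\alpha;q)_\infty}
{(f\alpha q^x,fq^{-x}/\alpha;q)_\infty},\qquad f=c_1c_2c_3c_4c_5/q^4,
\end{equation}
and the series in \eqref{fold} becomes a very-well-poised balanced
${}_8\psi_8$. The value found in \cite[(5.12)]{IR}, see also \cite{RS1}, is a
product plus a second term, which contains an ${}_8W_7$ series and an
unevaluated integral of $p$. To get a beta integral one needs a $p$ that
removes this term. Stokman \cite{Sto} found one, namely the Nassrallah--Rahman
integrand in the modular transformed base. The result is the hyperbolic beta
integral. It was extended to several variables by van Diejen and Spiridonov
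\cite{DS} and Rains \cite{Rlim}, and to finite sums of integrals in \cite{SS}.
We shall show that Stokman's choice is one member of a family that depends on a
new base, and that this family is complete in a natural sense.

Fix $\tau$ with $\im\tau>0$ and put
\[
q^x=e^{-2\pi ix/\tau},\qquad \tq=e^{2\pi i\tau},\qquad Q=\tau-1.
\]
The case $0<q<1$ corresponds to imaginary $\tau$. A double sign indicates a
product over both signs, so $f(a\pm x)=f(a+x)f(a-x)$ and
$f(tw^{\pm1})=f(tw)f(t/w)$. The theta function and Ruijsenaars' elliptic gamma
function \cite{Ru} are
\[
\theta(u;q)=(u,q/u;q)_\infty,\qquad
\Gamma(u;p_1,p_2)=\prod_{j,k\ge0}
\frac{1-p_1^{j+1}p_2^{k+1}/u}{1-p_1^jp_2^ku}.
\]
For $|r|<1$ we abbreviate $\theta(u)=\theta(u;\tq)$ and
$g_r(u)=\Gamma(u;\tq,r)$. Then $g_0(u)=1/(u;\tq)_\infty$, and
\begin{equation}\label{gr}
\begin{gathered}
g_r(ru)=\theta(u)g_r(u)\quad(r\ne0),\qquad g_r(\tq u)=\theta(u;r)g_r(u),\\
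\theta(u)g_r(u)g_r(\tq/u)=1,\qquad 1/g_r(u^{\pm1})=\theta(u)\theta(1/u;r).
\end{gathered}
\end{equation}
Spiridonov's elliptic beta integral \cite{Sp1} states that, for $|t_j|<1$ and
$t_1\cdots t_6=\tq r\ne0$,
\begin{equation}\label{spi}
\frac1{2\pi i}\oint_{|w|=1}
\frac{\prod_{j=1}^6g_r(t_jw^{\pm1})}{g_r(w^{\pm2})}\frac{dw}w
=\frac{2\prod_{j<k}g_r(t_jt_k)}{(\tq;\tq)_\infty(r;r)_\infty}.
\end{equation}
Next let
\[
B(x)=\Bigl(x-\frac Q2\Bigr)^2-\frac{1+\tau^2}{12},\qquad
E(x)=q^{B(x)/4}(q^{1+x};q)_\infty.
\]
The modular transformations of the theta and Dedekind eta functions take the
form
\begin{equation}\label{mod}
\begin{gathered}
\theta(q^{-x};q)=q^{-B(x)/2}\theta(e^{2\pi ix}),\quad\text{that is,}\quad
E(x)E(Q-x)=\theta(e^{2\pi ix}),\\
E(0)=\sqrt\tau\,(\tq;\tq)_\infty,
\end{gathered}
\end{equation}
with the principal square root. Our gamma function and its normalizing constant
are
\begin{equation}
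G_r(x)=E(x)\,g_r(e^{2\pi ix}),\qquad \kappa=\frac{\sqrt\tau}{(r;r)_\infty}.
\end{equation}
The function $G_r$ is analytic for $\im x>0$. By \eqref{gr} and \eqref{mod} it
satisfies $G_r(x)G_r(Q-x)=1$ and
\begin{equation}\label{diff}
G_r(x-1)=2\sin(\pi x/\tau)\,G_r(x),\qquad
G_r(x+\tau)=-ie^{-\pi ix}\theta(e^{2\pi ix};r)\,G_r(x).
\end{equation}
Thus one of its difference equations is trigonometric and the other is
elliptic. At $r=0$ both are trigonometric, and $G_0$ is the hyperbolic gamma
function with periods $-1$ and $\tau$.

Call $a_1,\dots,a_6$ {\it admissible} if $\im a_j>0$ and $a_1+\dots+a_6=Q$.

\begin{theorem}\label{T1}
For $|r|<1$ and admissible $a_1,\dots,a_6$,
\begin{equation}\label{beta}
\Int\frac{\prod_{j=1}^6G_r(a_j\pm x)}{G_r(\pm2x)}\,dx
=2\kappa\prod_{1\le j<k\le6}G_r(a_j+a_k).
\end{equation}
\end{theorem}

At $r=0$ this is Stokman's integral, apart from notation and a rotation of the
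contour.

Every meromorphic solution of the first equation in \eqref{diff} is $G_0$ times
a function of period 1. So one can ask which periodic multipliers preserve the
beta integral. We answer this for all multipliers that are finite in the strip
$0<\im x<\im\tau$, where the points $a_j\pm x$ lie, and finite and nonzero on
the real axis. Multipliers with real poles are not considered.

\begin{theorem}\label{T2}
Let $H$ be meromorphic on $\Cs=\mathbb C\setminus\{0\}$, with no poles in
$|\tq|<|w|\le1$ and no zeros on $|w|=1$. Put $G(x)=G_0(x)H(e^{2\pi ix})$.
There is a constant $C$ such that
\begin{equation}\label{betaG}
\Int\frac{\prod_{j=1}^6G(a_j\pm x)}{G(\pm2x)}\,dx=C\prod_{j<k}G(a_j+a_k)
\end{equation}
for all admissible $a_1,\dots,a_6$ if and only if
$G(x)=c\,e^{2\pi ilx}G_r(x)$ for some $c\ne0$, some integer $l$ and some
$|r|<1$.
\end{theorem}

Series beyond the ${}_8\psi_8$ were set aside in \cite[\S5]{IR}. With $G_r$
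they lead to one-term transformations, and this remains true in several
variables. For a list $a=(a_k)$ of parameters put $I_0(a)=1$ and
\[
I_n(a)=\frac1{(2\kappa)^nn!}\int_{\R^n}
\prod_{i<j}\frac1{G_r(\pm x_i\pm x_j)}
\prod_{i=1}^n\frac{\prod_kG_r(a_k\pm x_i)}{G_r(\pm2x_i)}\,dx.
\]

\begin{theorem}\label{T3}
Let $|r|<1$, $n\ge1$, $m\ge0$ and $a_1+\dots+a_{2n+2m+4}=(m+1)Q$. Assume that
$\im a_k>0$ for all $k$ and, if $m\ge1$, that $\im a_k<\frac12\im\tau$ for all
$k$. Then the integrals converge absolutely and
\begin{equation}\label{typeI}
I_n(a)=\prod_{k<l}G_r(a_k+a_l)\;
I_m\Bigl(\frac Q2-a_1,\dots,\frac Q2-a_{2n+2m+4}\Bigr).
\end{equation}
\end{theorem}

For $n=1$ the left side is an integral analogue of the very-well-poised
balanced ${}_{2m+8}\psi_{2m+8}$. For $m=0$ the formula evaluates an $n$-fold
integral.

\begin{theorem}\label{T4}
Let $|r|<1$, $n\ge2$, $\im a_k>0$, $\im b>0$,
$(2n-2)b+a_1+\dots+a_6=Q$ and $|q^{(n-1)b}|>|q|$. Then
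\begin{multline}\label{typeII}
\frac1{(2\kappa)^nn!}\int_{\R^n}
\prod_{i<j}\frac{G_r(b\pm x_i\pm x_j)}{G_r(\pm x_i\pm x_j)}
\prod_{i=1}^n\frac{\prod_{k=1}^6G_r(a_k\pm x_i)}{G_r(\pm2x_i)}\,dx\\
=\prod_{j=1}^n\Bigl[\frac{G_r(jb)}{G_r(b)}
\prod_{k<l}G_r\bigl((j-1)b+a_k+a_l\bigr)\Bigr].
\end{multline}
The inequality $|q^{(n-1)b}|>|q|$ is necessary and sufficient for absolute
convergence.
\end{theorem}

The cases $r=0$ of \eqref{typeI} and \eqref{typeII} are the hyperbolic
integrals of \cite{DS,Rlim}.

In \S2 we put the ${}_8\psi_8$ integral in a symmetric form and deduce
\eqref{beta}. The method is Stokman's fusion of a bilateral sum with an
integral over a period, and the use of Bailey's nonterminating sum in it is
also his. Theorem~\ref{T2} is proved in \S3. In \S4 we derive \eqref{typeI} and
\eqref{typeII} from Rains's elliptic integrals \cite{Rtr}, written in terms of
Spiridonov's modified elliptic gamma function \cite{Sp2}. That function has two
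nomes besides $q$ and $\tq$, and the hyperbolic limit in \cite{DS,Rlim} sends
both to zero. We send only one of them to zero. The other survives as $r$.

\section{An Integral Analogue of the Balanced ${}_8\psi_8$ Sum.}

In this section and the next $a_1+\dots+a_6=Q$, and we write
\[
w=e^{2\pi ix},\qquad t_j=e^{2\pi ia_j},\qquad b_j=q^{-a_j}.
\]
Thus $t_1\cdots t_6=\tq$ and $b_1\cdots b_6=q$. Consider the even function
\begin{equation}
F(x)=\frac{\prod_{j=1}^6E(a_j\pm x)}{E(\pm2x)}.
\end{equation}
By \eqref{mod}, it is the integrand of \eqref{IR6} with the extra factor
\eqref{fifth}, for $\alpha=1$, $c_j=q^{1+a_j}$, $f=b_6$ and $p$ a constant
multiple of $\theta(t_6w^{\pm1})$. Its poles are simple and lie among the half
periods $\frac12\mathbb Z+\frac\tau2\mathbb Z$.

Apply \eqref{mod} to the factors $E(a_j-x)$ and $E(-2x)$, and use
$B(u+x)-B(Q-u+x)=(4u-2Q)x$. This gives
\begin{equation}\label{Ffac}
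F(x)=U(1/w)\,\phi(q^x),
\end{equation}
where
\[
U(w)=\frac{\prod_{j=1}^6\theta(t_jw)}{w\,\theta(w^2)},\qquad
\phi(z)=z(1-z^2)\prod_{j=1}^6\frac{(qz/b_j;q)_\infty}{(b_jz;q)_\infty}.
\]
Since $\phi(z)=O(z)$ at the origin and $F$ is even,
$F(x)\sin2\pi x=O(|q|^{|x|})$ on $\R$. For the same reason the series
\[
S(x)=\sum_{n=-\infty}^\infty F(x+n)
\]
converges locally uniformly to a meromorphic function, with at most simple
poles at the half periods. This series is the balanced ${}_8\psi_8$.

We compare $S$ with $T=U(w)+U(1/w)$. Both are even functions of $x$ of period
1. Both are multiplied by $\tq^{-1}w^{-2}$ under $x\to x+\tau$, because $U(w)$
and $U(1/w)$ are and $q^\tau=1$. A function $h$ with these properties satisfies
$h(x_0+\epsilon)=(1+O(\epsilon))h(x_0-\epsilon)$ at each half period $x_0$, so
it cannot have a simple pole there. Hence $S$ and $T$ are entire.

Take the $a_j$ generic for the moment, and put
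\[
\Sigma_j=\sum_{n=0}^\infty\phi(b_jq^n).
\]
Each $\Sigma_j$ is a multiple of a balanced ${}_8W_7$ series, and is
meromorphic on the hyperplane $\sum a_j=Q$. We have $\phi(b_jq^n)=0$ for $n<0$,
and $U(1/t_j)=0$. So at $x=-a_j$ the values of $S$ and $T$ are
$U(t_j)\Sigma_j$ and $U(t_j)$. The even function $S-\Sigma_6T$ therefore
vanishes at $x=\pm a_6$. Its quotient by $\theta(t_6w^{\pm1})$ is an entire
elliptic function, so
\begin{equation}\label{S}
S=A\,\theta(t_6w^{\pm1})+\Sigma_6\,T
\end{equation}
with $A$ independent of $x$. Setting $x=-a_5$ we find
\[
A=(\Sigma_5-\Sigma_6)\,
\frac{\prod_{j\le4}\theta(t_jt_5)}{t_5\,\theta(t_6/t_5)}.
\]
Bailey's nonterminating ${}_8\phi_7$ sum \cite[(II.25)]{GR}, with $a=b_5^2$,
$b=b_5b_6$ and $(c,d,e,f)=(b_1b_5,\dots,b_4b_5)$, states that
\begin{equation}
\Sigma_5-\Sigma_6=b_5\,
\frac{(q;q)_\infty\,\theta(b_6/b_5;q)\prod_{j<k\le4}(q/b_jb_k;q)_\infty}
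{(b_5b_6;q)_\infty\prod_{j\le4}(b_jb_5,b_jb_6;q)_\infty}.
\end{equation}
We convert the products by means of \eqref{mod}, which gives
\[
(q^{1+u};q)_\infty=q^{-B(u)/4}E(u),\qquad
\frac1{(q^{-u};q)_\infty}=\frac{q^{B(u)/4}E(u)}{\theta(e^{2\pi iu})}.
\]
All powers of $q$ cancel, because $b_5/t_5=q^{Qa_5}$ and, by the balancing
condition,
\[
\sum_{j<k,\;k\ge5}B(a_j+a_k)-\sum_{j<k\le4}B(a_j+a_k)
=2B(a_6-a_5)+B(0)-4Qa_5.
\]
The outcome is
\begin{equation}\label{A}
A=\frac{E(0)\prod_{j<k}E(a_j+a_k)}{\prod_{j\le5}\theta(t_jt_6)}.
\end{equation}

For admissible parameters $|\tq|<|t_jt_k|<1$. So $A$ is finite and nonzero, and
$\Sigma_6=t_6S(-a_6)/\prod_{j\le5}\theta(t_jt_6)$ is analytic. By continuity
\eqref{S} holds for all admissible parameters. Formula \eqref{fold} now gives
\begin{equation}\label{gen}
\Int F(x)p(x)\,dx=A\int_0^1\theta(t_6w^{\pm1})\,p(x)\,dx
+\Sigma_6\int_0^1T\,p(x)\,dx
\end{equation}
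for every $p$ of period 1 such that $p(x)/\sin2\pi x$ is integrable on $[0,1]$.
This is a symmetric form of \cite[(5.12)]{IR}. It shows that the ${}_8W_7$
drops out whenever $p$ is orthogonal to the single theta function $T$.

\head{Proof of (\ref{beta}).} First let $r\ne0$. The integrand in \eqref{beta}
is $F(x)\Delta(w)$, where
\[
\Delta(w)=\frac{\prod_jg_r(t_jw^{\pm1})}{g_r(w^{\pm2})}
=\theta(w^2)\theta(w^{-2};r)\prod_jg_r(t_jw^{\pm1}).
\]
So we take $p=\Delta$ in \eqref{gen}. By \eqref{gr},
\[
U(w)\Delta(w)=w^{-1}\theta(w^{-2};r)\prod_{j=1}^6g_r(rt_jw)\,g_r(t_j/w).
\]
This function is analytic on $1\le|w|\le1/|r|$ and changes sign under
$w\to1/(rw)$. The constant term of its Laurent series is therefore zero. Since
$\Delta(1/w)=\Delta(w)$, we get
\[
\int_0^1T\Delta\,dx=2\int_0^1U\Delta\,dx=0.
\]
Next, $\theta(t_6w^{\pm1})\Delta(w)$ is the integrand of \eqref{spi} with
parameters $t_1,\dots,t_5,rt_6$. Hence
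\[
\int_0^1\theta(t_6w^{\pm1})\Delta\,dx
=\frac2{(\tq;\tq)_\infty(r;r)_\infty}
\prod_{j<k}g_r(t_jt_k)\prod_{j\le5}\theta(t_jt_6).
\]
Multiplying by \eqref{A} and using $E(0)=\sqrt\tau\,(\tq;\tq)_\infty$ we obtain
\eqref{beta}. The integrand is $O(|q|^{|x|})$ uniformly for small $r$, so the
case $r=0$ follows by continuity. \qed

\section{Determination of the Periodic Factor.}

The function $g_r/g_0$ has its poles in $|rw|\ge1$ and its zeros in
$|w|\le|\tq r|$, so it satisfies the hypotheses of Theorem~\ref{T2}.
Multiplying $G$ by $c\,e^{2\pi ilx}$ changes each side of \eqref{betaG} by a
constant, because $\sum a_j=Q$. The ``if'' part of the theorem therefore
follows from \eqref{beta}.

For the converse we need two elementary facts. A {\it monomial} is a function
$cu^l$ with $c\ne0$ and $l$ an integer.

\begin{lemma}
{\rm(a)} Let $\chi\not\equiv0$ be meromorphic on $\Cs$ and let $c\ne0$. If
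\[
\frac{\chi(uy)\,\chi(sy/u)}{\chi(cu/y)\,\chi(cs/uy)}
\]
is independent of $u$ for all $(s,y)$ in an open set, then $\chi$ is a
monomial.

{\rm(b)} Let $h$ be analytic and free of zeros on $\Cs$ and let $0<|c|<1$. If
$h(cu)/h(u)$ is a monomial, then so is $h$.
\end{lemma}

\begin{proof}
(a) Put $\lambda=u\chi'/\chi$. Logarithmic differentiation shows that
$\lambda(uy)-\lambda(cu/y)$ has the same value at $u$ and at $s/u$. As $s$
varies, it is independent of $u$. So $u\lambda'(u)$ is invariant under
$u\to cu/y^2$ for an open set of $y$, and is constant. This constant is zero,
since $\lambda$ is single valued. Thus $\lambda$ is constant.

(b) If $uh'/h=\sum\lambda_nu^n$, then $\lambda_n(c^n-1)=0$ for $n\ne0$.
\end{proof}

\head{Proof of Theorem \ref{T2}.} Assume \eqref{betaG}. Put
$g(w)=H(w)/(w;\tq)_\infty$, so that $G(x)=E(x)g(e^{2\pi ix})$. The only pole of
$g$ in $|\tq|<|w|\le1$ is a simple one at $w=1$, say $g(w)\sim\gamma/(1-w)$.
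The function $K(w)=1/g(w^{\pm2})$ is analytic on the unit circle and vanishes
at $\pm1$. Write
\[
\Delta(w)=K(w)\prod_{j=1}^6g(t_jw^{\pm1}),\qquad
\langle h\rangle=\frac1{2\pi i}\oint_{|w|=1}h(w)\frac{dw}w.
\]

\medskip\noindent{\it Step 1. Two identities on the unit circle.}
We claim that, with $C'=C/E(0)$,
\begin{align}
\langle U\Delta\rangle&=0,\label{id1}\\
\langle\theta(t_6w^{\pm1})\Delta\rangle
&=C'\prod_{j<k}g(t_jt_k)\prod_{j\le5}\theta(t_jt_6).\label{id2}
\end{align}
Let $D$ be the right side of \eqref{id2} minus the left side. By \eqref{gen}
and \eqref{A}, formula \eqref{betaG} says that
\[
AD=2\,\Sigma_6\,\langle U\Delta\rangle.
\]
So it is enough to prove \eqref{id1}. If $\langle U\Delta\rangle\not\equiv0$,
then $\Sigma_6/A$ depends only on the $t_j$. It is then invariant under
$(a_1,a_3)\to(a_1+1,a_3-1)$, first for admissible parameters and then, by
continuation, on the whole hyperplane $\sum a_j=Q$.

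This shift carries the set $a_1+a_2=-1$ onto the set $a_1+a_2=0$. At a generic
point of the second set $\Sigma_6/A$ is finite. On the first set $A$ vanishes,
since $E(-1)=0$. But $\Sigma_6$ does not vanish identically there, because its
term $n=0$, and no other term, has a pole at $a_5+a_6=0$. So $\Sigma_6/A$ is
infinite on the first set. This contradiction proves the claim.

We now continue \eqref{id1} and \eqref{id2} analytically. Let $\beta_0\le|\tq|$
be the largest modulus of a pole of $g$ in $0<|w|<1$, with $\beta_0=0$ if there
is none. Keep $t_2,\dots,t_6$ in the annulus $\beta_0<|t|<1$, and allow
$t_1=\tq/(t_2\cdots t_6)$ to leave the unit disc. Both integrands have the form
\[
\Phi(w)=h(w)\prod_{j=1}^6g_1(t_jw)\,g(t_j/w),
\]
where $h$ is meromorphic on $\Cs$ and analytic on the unit circle. In
\eqref{id1} we have $g_1=\theta g$ and $h=K/(w\theta(w^2))$. In \eqref{id2} we
have $g_1=g$ and $h=K\theta(t_6w^{\pm1})$. Only poles of the two factors
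containing $t_1$ cross the circle. So for generic parameters the continuation
of $\langle\Phi\rangle$ is
\begin{equation}\label{cont}
\langle\Phi\rangle+\sum_{\sigma}\Res_{w=t_1/\sigma}\frac{\Phi(w)}w
-\sum_{\sigma}\Res_{w=\sigma/t_1}\frac{\Phi(w)}w.
\end{equation}
The first sum is over the poles $\sigma$ of $g$, and the second over those of
$g_1$, with $1\le|\sigma|<|t_1|$. The first term of \eqref{cont} is analytic in
the parameters as long as $|t_1|$ is not the modulus of a pole. For \eqref{id2}
the two sums contribute equally, by the symmetry $w\to1/w$.

\medskip\noindent{\it Step 2. The reflection formula.}
Take $|t_1|$ slightly larger than 1. The residues in the continuation of
\eqref{id2} contribute
\[
2\gamma\,K(t_1)\,g(t_1^2)\,\theta(t_6t_1^{\pm1})\prod_{j\ge2}g(t_jt_1^{\pm1}).
\]
Divide both sides by $g(t_1t_2)$ and let $t_2\to1/t_1$. Then
$t_3t_4t_5t_6=\tq$, and after cancellation
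\[
2\gamma=C'\psi(t_3t_4)\psi(t_3t_5)\psi(t_4t_5),\qquad
\psi(u)=\theta(u)g(u)g(\tq/u)=H(u)H(\tq/u).
\]
The three arguments are independent. Hence $C'\ne0$ and $\psi$ is a nonzero
constant. After multiplying $H$ by a constant we may assume that
\begin{equation}\label{refl}
\theta(u)g(u)g(\tq/u)=H(u)H(\tq/u)=1.
\end{equation}

\medskip\noindent{\it Step 3. There are no poles in $0<|w|<1$.}
Suppose that $g$ has a pole $\beta$ with $|\beta|=\beta_0>0$. Consider the
hypersurface $t_2t_3=\beta$, with $|t_2|$ and $|t_3|$ close to
$\sqrt{\beta_0}$. Since $C'\ne0$, the right side of \eqref{id2} has a pole
along it. The residues in \eqref{cont} involve $g$, $K$, $\theta$ and their
derivatives only at constant multiples of $t_1^{\pm1}$ and $t_jt_1^{\pm1}$,
$j\ge2$, and of $t_1^2$. None of these arguments is constant on the
hypersurface. So the left side is finite at its generic points, a
contradiction.

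Thus $\beta_0=0$ and $H$ has no poles in $0<|w|\le1$. By \eqref{refl} it has no
zeros in $|w|\ge|\tq|$.

\medskip\noindent{\it Step 4. The case in which $H$ has a pole.}
Let $\rho$ be a pole of $H$ of least modulus, let $d$ be its order, and put
$r=1/\rho$. Then $0<|r|<1$. The function
$g_1(w)=\theta(w)g(w)=(\tq/w;\tq)_\infty H(w)$ has the same poles as $H$, with
the same orders.

Continue \eqref{id1} to $|t_1|$ slightly larger than $|\rho|$, and let
$t_2\to\rho/t_1$. A residue in the first sum of \eqref{cont} can become
singular only through the factor $g_1(t_2w)$ at $w=t_1/\sigma$. This requires
$\rho/\sigma$ to be a pole of $H$, so $|\sigma|=1$ and $\sigma=1$. A residue in
the second sum can become singular only through $g(t_2/w)$ at $w=\sigma/t_1$.
Here $|\sigma|=|\rho|$ and $\rho/\sigma$ must be a pole of $g$, so
$\sigma=\rho$.

Each of these two residues has a pole of order exactly $d$ at $t_1t_2=\rho$.
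The first has the order of $g_1(t_1t_2)$. In the second a pole of order $d$ at
$w=\rho/t_1$ meets a simple pole at $w=t_2$. Up to nonzero factors depending
only on $t_1$, the leading coefficients are
\[
\prod_{j=3}^6g_1(t_jt_1)\,g(t_j/t_1)\qquad\text{and}\qquad
\prod_{j=3}^6g_1(t_jt_2)\,g(t_j/t_2).
\]
The two poles must cancel. Put $\chi(u)=g_1(u)/g(ru)$. Since $1/t_1=rt_2$ and
$1/t_2=rt_1$, we conclude that
\[
\prod_{j=3}^6\frac{\chi(t_jt_1)}{\chi(t_jt_2)}
\]
depends only on $t_1$ when $t_1t_2=\rho$ and $t_3t_4t_5t_6=\tq r$. Part (a) of
the Lemma, with $t_3=u$ and $t_4=s/u$, shows that $\chi$ is a monomial.

Now let $h=g/g_r$. By \eqref{gr}, $h(ru)/h(u)=1/\chi(u)$. Also
$h=H/(g_r/g_0)$, and neither $H$ nor $g_r/g_0$ has a zero or a pole in
$1\le|w|<1/|r|$. This annulus is a fundamental domain for $w\to rw$, so $h$ has
no zeros or poles at all. By part (b) it is a monomial, as required.

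\medskip\noindent{\it Step 5. The case in which $H$ has no poles.}
By \eqref{refl}, $H$ has no zeros either. The poles of $g$ are then the simple
poles $\tq^{-j}$, $j\ge0$. Continue \eqref{id2} to $|t_1|$ slightly larger than
$1/|\tq|$. The residues at $w=t_1$ and $w=\tq t_1$, and the right side, all
have simple poles at $t_1t_2=1/\tq$. Comparing them gives
\begin{multline*}
c_1\prod_{j=3}^6g(t_jt_1^{\pm1})+c_2\prod_{j=3}^6g(t_jt_2^{\pm1})\\
=c_3\prod_{j=3}^6g(t_jt_1)g(t_jt_2)
\prod_{3\le j<k\le6}g(t_jt_k)\prod_{j=3}^5\theta(t_jt_6)
\end{multline*}
for $t_1t_2=1/\tq$ and $t_3t_4t_5t_6=\tq^2$. The $c_i$ depend only on $t_1$ and
$t_6$, and are generically nonzero.

Fix generic $t_1,t_5,t_6$, and put $t_3=u$, $t_4=s/u$, where
$s=\tq^2/t_5t_6$. Let
\[
f(u)=\frac{g(\tq u)}{g(u)}=(1-u)e(u),\qquad e(u)=\frac{H(\tq u)}{H(u)}.
\]
Divide the last identity by $\prod_{j\ge3}g(t_jt_1)g(t_jt_2)$ and use
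\eqref{refl}. It becomes
\[
c_1'f(ut_2)f(st_2/u)+c_2'f(ut_1)f(st_1/u)=c_3'f(ut_5/\tq)f(st_5/\tq u),
\]
with nonzero constants $c_i'$, and it holds for all $u\in\Cs$.

Each of the three terms is analytic on $\Cs$ and has at most two zeros. So the
quotient of the two terms on the left takes the values $0$, $\infty$ and $-1$
only finitely often. By Picard's great theorem it is rational. Therefore
\[
\frac{e(ut_1)\,e(st_1/u)}{e(ut_2)\,e(st_2/u)}
\]
is a rational function of $u$ with no zeros or poles in $\Cs$. Its winding
number about the origin is zero, so it is constant. By part (a) of the Lemma
$e$ is a monomial, and by part (b) so is $H$. This is the case $r=0$, and the
proof is complete. \qed

\section{Extensions to Higher Series and Several Variables.}

We begin with convergence. Define the real linear function $\nu$ by
$|q^a|=|q|^{\nu(a)}$, so that $\nu(1)=1$ and $\nu(Q)=-1$. From \eqref{mod} and
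\eqref{diff}, with $t=e^{2\pi ia}$ and $v=e^{2\pi iy}$,
\begin{align*}
G_r(a\pm y)&=q^{(a-Q/2)y}\,\frac{(q^{1+a+y};q)_\infty}{(q^{y-a};q)_\infty}\,
\theta(t/v)\,g_r(tv^{\pm1}),\\
1/G_r(\pm y)&=2i\sin(\pi y/\tau)\,e^{-\pi iy}\theta(v;r).
\end{align*}
Let $|\im y|\le\delta<\im a$. As $\re y\to+\infty$ the quotient of products
tends to 1, and the functions of $v$ are bounded. The left sides are even and
continuous in the strip. Hence
\begin{equation}\label{est}
G_r(a\pm y)=O\bigl(|q|^{(\nu(a)+1/2)|\re y|}\bigr),\qquad
1/G_r(\pm y)=O\bigl(|q|^{-|\re y|/2}\bigr),
\end{equation}
uniformly for $r$ in compact subsets of the unit disc.

Choose $\delta>0$ smaller than the imaginary part of every parameter that
occurs in the integrals. These are the $a_k$, together with the $Q/2-a_k$ in
\eqref{typeI} when $m\ge1$, and $b$ in \eqref{typeII}. Let
$|\im x_i|\le\delta/2$ and $\xi_i=\re x_i$. By symmetry we may assume
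$\xi_1\ge\dots\ge\xi_n\ge0$. Then \eqref{est} and the balancing conditions
bound the integrands on the left of \eqref{typeI} and \eqref{typeII} by
constant multiples of
\[
|q|^{\sum_ii\,\xi_i}\qquad\text{and}\qquad
|q|^{\sum_i(1-2(i-1)\nu(b))\xi_i},
\]
respectively. The first bound applies equally to $I_m$. In the second exponent
the sum of the first $k$ coefficients is $k(1-(k-1)\nu(b))$. This is positive
for all $k\le n$ when $|q^{(n-1)b}|>|q|$. Summing by parts, we see that all the
integrands are
\begin{equation}\label{dom}
O\bigl(|q|^{\eta\max_i|\re x_i|}\bigr),\qquad |\im x_i|\le\delta/2,
\end{equation}
for some $\eta>0$. So the integrals converge absolutely, and both sides of
\eqref{typeI} and \eqref{typeII} are analytic in $|r|<1$.

By \eqref{diff}, adding 1 to every $x_i$ multiplies the modulus of the
integrand in \eqref{typeII} by a factor that tends geometrically to
$|q|^{n(1-(n-1)\nu(b))}$ as the $x_i$ move together to $+\infty$. So the
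integral is not absolutely convergent when $|q^{(n-1)b}|\le|q|$.

\head{Proof of (\ref{typeI}) and (\ref{typeII}).} By analyticity in $r$ we may
assume that $r=e^{2\pi i\omega}$ with $0<2\im\omega<\delta$. For a large
integer $N$ put
\[
\Omega=N+\omega,\qquad p_1=e^{-2\pi i/\Omega},\qquad
p_2=e^{2\pi i\tau/\Omega},\qquad \varepsilon=q^\Omega.
\]
Then $|p_1|,|p_2|<1$ and $p_1p_2=e^{2\pi iQ/\Omega}$. As $N\to\infty$ we have
$\varepsilon\to0$, while $e^{2\pi i\Omega}=r$ stays fixed. Define
\[
\Gamma_N(x)=\Gamma(e^{2\pi ix/\Omega};p_1,p_2),\qquad
\kappa_N=\frac{\Omega}{(p_1;p_1)_\infty(p_2;p_2)_\infty}.
\]

We use two known results. The first is due to Rains
\cite[Theorem 3.1, Corollary 3.2 and Theorem 6.1]{Rtr}. In the variables
$z_i=e^{2\pi ix_i/\Omega}$ his $BC_n\leftrightarrow BC_m$ transformation and
his elliptic Selberg integral say the following.

\begin{quote}
Formulas \eqref{typeI} and \eqref{typeII} hold with $G_r$, $\kappa$ and $\R$
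replaced by $\Gamma_N$, $\kappa_N$ and the segment $[-\Omega/2,\Omega/2]$,
provided that the balancing conditions hold and that
$|e^{2\pi ia/\Omega}|<1$ for every parameter $a$ occurring in the integrals.
\end{quote}

\noindent The last condition holds for large $N$, since $\im a>0$.

The second result is the modular relation for the elliptic gamma function, due
to Felder and Varchenko \cite{FV}. We take it in the form
\cite[Theorem 1]{DS}, with
$(\omega_1,\omega_2,\omega_3)=(-1,\tau,-\Omega)$:
\begin{equation}\label{FV}
\Gamma(q^{-x};q,\varepsilon)\,g_r(re^{2\pi ix})=q^{c(x)+B(x)/4}\,\Gamma_N(x),
\end{equation}
where
\[
c(x)=\frac{\Omega X}{12}+\frac{4X^3-(1+\tau^2)X}{24\,\Omega},\qquad
X=x-\frac Q2.
\]
Separate the factor $1/(q^{-x};q)_\infty$ from the first gamma function in
\eqref{FV}, and apply \eqref{gr} and \eqref{mod} to the second. This gives
\begin{equation}\label{split}
\Gamma_N(x)=q^{-c(x)}R(x)\,G_r(x),\qquad
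R(x)=\prod_{j\ge0,\;k\ge1}
\frac{1-q^{1+j+x}\varepsilon^k}{1-q^{j-x}\varepsilon^k}.
\end{equation}
At the origin $\Gamma_N(x)\sim-\kappa_N/2\pi ix$ and
$G_r(x)\sim-\kappa/2\pi ix$, so
\begin{equation}\label{kap}
\kappa_N=q^{-c(0)}R(0)\,\kappa.
\end{equation}
We insert \eqref{split} and \eqref{kap} into Rains's identities and treat the
two new kinds of factor in turn.

First consider the powers of $q$. Let $\sum^*$ denote a sum over all gamma
factors on one side of an identity, with a plus sign for numerators and a minus
sign for denominators. Each $\kappa_N$ counts as a gamma factor with argument
$0$. The sum $\sum^*X$ is clearly free of the integration variables. So is
$\sum^*X^3$. Indeed, the only terms that survive the sums over signs are
multiples of the $x_i^2$, and the coefficient of $6x_i^2$ is
\[
\sum_k\Bigl(a_k-\frac Q2\Bigr)+(n+1)Q\qquad\text{or}\qquad
\sum_k\Bigl(a_k-\frac Q2\Bigr)+2Q+2(n-1)b
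\]
on the left of \eqref{typeI} and \eqref{typeII}, respectively. Both vanish by
the balancing conditions, and the same holds for $I_m$.

Next, $\sum^*X$ has the same value on the two sides of each identity. In
\eqref{typeI} the left side gives $-n(2n+3)Q/2$. On the right, $I_m$ gives
$-m(2m+3)Q/2$ and the product gives $(2n+2m+3)(m-n)Q/2$, which add up to the
same value. In \eqref{typeII} both sides give $-2n(n-1)b-5nQ/2$. The terms of
order $\Omega$ in $\sum^*c$ therefore cancel. The powers of $q$ combine into a
single constant $q^{O(1/N)}$, which tends to 1.

Now consider the factors $R$. On the segment, $x_i=s_i\Omega$ with
$|s_i|\le\frac12$. Hence $\varepsilon q^{\pm x_i}=O(|q|^{N/2})$, and the
factors $R(a\pm x_i)$ tend to 1 uniformly. The factors with constant arguments
also tend to 1. The remaining ones involve $y=2x_i$ or $y=\pm x_i\pm x_j$, so
that $y=s\Omega$ with $|s|\le1$ and $|\varepsilon q^{\pm y}|\le1$. The function
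\[
1/R(\pm y)=(\varepsilon q^y,\varepsilon q^{-y};\varepsilon)_\infty
\]
is therefore bounded uniformly in $N$ and $s$.

In $R(b+y)$ the numerator is bounded, and the denominator factors with $k\ge2$
have a product tending uniformly to 1. The denominator factors with $k=1$ form
\[
(q^u;q)_\infty,\qquad u=(1-s)\Omega-b.
\]
Here $\re u$ is bounded below and
$-\im b\le\im u\le2\im\omega-\im b$. This interval lies in $(-\im\tau,0)$,
because $2\im\omega<\im b<\im\tau$. The zeros of $(q^u;q)_\infty$ have
$\im u\in\mathbb Z\im\tau$, and the product tends to 1 as $\re u\to+\infty$. So
it is bounded away from zero, and $R(b+y)$ is uniformly bounded too.

Finally put $x_i=\xi_i\Omega/N$ with $\xi_i$ real and $|\xi_i|\le N/2$. Then
$|\im x_i|\le\delta/2$ and $|x_i-\xi_i|\le|\omega|/2$. By \eqref{dom} and the
bounds on $R$, the integrands are dominated by a constant multiple of
$|q|^{\eta\max|\xi_i|}$, independently of $N$. For fixed $\xi_i$ we have
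$x_i\to\xi_i$, and every factor $R$ tends to 1. Letting $N\to\infty$ and using
dominated convergence, we obtain \eqref{typeI} and \eqref{typeII}. \qed

\medskip
The case $n=1$, $m=0$ of \eqref{typeI} is \eqref{beta}. So this section also
gives a second proof of Theorem~\ref{T1}, one that does not use the
${}_8\psi_8$ series.

\end{document}
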